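# Finiteness of equivariant global Weyl modules from a single $\mathfrak{sl}_2$-triple

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fourier, Manning and Savage proved that the highest weight algebra of a global Weyl module for $(\mathfrak g\otimes A)^\Gamma$ is finitely generated, and that the module is finitely generated over it. We prove both statements at once from two short lemmas about the principal $\mathfrak{sl}_2$-triple of $\mathfrak g$. The proof has no case distinctions. It does not need the original hypotheses that $\Gamma$ is abelian and acts freely.

## 1. Introduction

### The theorem

Let $k$ be an algebraically closed field of characteristic zero. Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be a finite-dimensional simple Lie algebra with simple roots $\alpha_i$ and Chevalley generators $e_i,h_i,f_i$ $(i\in I)$. Let $A$ be a finitely generated commutative unital $k$-algebra.

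Suppose a finite group $\Gamma$ acts on $A$ by algebra automorphisms and on $\mathfrak g$ by diagram automorphisms, so that $\gamma e_i=e_{\gamma i}$, $\gamma h_i=h_{\gamma i}$ and $\gamma f_i=f_{\gamma i}$. Put
$$L=(\mathfrak g\otimes A)^\Gamma,\qquad L_0=(\mathfrak h\otimes A)^\Gamma,\qquad R=A^\Gamma .$$
The subalgebra $\mathfrak g^\Gamma$ is simple, with Cartan subalgebra $\mathfrak h^\Gamma$ and simple roots $\alpha_i|_{\mathfrak h^\Gamma}$ [Ka, §8.3].

Let $V(\lambda)$ be the irreducible $\mathfrak g^\Gamma$-module with dominant integral highest weight $\lambda$ and highest weight vector $v_\lambda$. The **global Weyl module** $W=W^\Gamma(\lambda)$ is the largest quotient of $U(L)\otimes_{U(\mathfrak g^\Gamma)}V(\lambda)$ whose weights are all $\le\lambda$. It is generated by the image $w$ of $1\otimes v_\lambda$. It is a sum of finite-dimensional $\mathfrak g^\Gamma$-modules, because $U(L)$ is such a sum under the adjoint action.

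By this definition, each vector of weight $\lambda$ in $W$ is the image of $w$ under a unique $L$-endomorphism. Hence the commutative algebra
$$\mathbf A=\mathbf A^\lambda_\Gamma=U(L_0)/\operatorname{Ann}_{U(L_0)}(w)$$
acts on the right of $W$ by $(uw)b=ubw$, commuting with $L$.

> **Theorem.** For every dominant integral weight $\lambda$ of $\mathfrak g^\Gamma$:
>
> (a) $\mathbf A^\lambda_\Gamma$ is a finitely generated $k$-algebra;
>
> (b) $W^\Gamma(\lambda)$ is a finitely generated $\mathbf A^\lambda_\Gamma$-module.

### Previous work

Weyl modules were introduced for loop algebras by Chari and Pressley [CP]. Feigin and Loktev [FL] gave a short proof that the *local* Weyl modules of $\mathfrak g\otimes A$ are finite-dimensional. The Theorem is due to Chari, Fourier and Khandai [CFK] for trivial $\Gamma$, and to Fourier, Manning and Senesi [FMSe] for twisted loop algebras. For $\Gamma$ abelian and acting freely on $\operatorname{maxSpec}A$, it is the main result of Fourier, Manning and Savage [FMS, Theorems 5.8 and 5.10].

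The proof in [FMS] quotes [CFK] for the untwisted case and otherwise reduces to $|\Gamma|\in\{2,3\}$. Part (a) uses generators of $A$ lying in one isotypic component, the twisted Garland identities of [CFS], and a separate argument in type $A_{2\ell}$. Part (b) uses Garland's identity root by root, explicit eigenbases for $\Gamma$, and several inductions to rewrite monomials. Both parts use freeness.

Later work treats twisted current algebras, where the action is not free [CIK], as well as map superalgebras [BCM] and equivariant map superalgebras [LN]. Manning, Neher and Salmasian [MNS] study $\mathbf A$ for root-graded Lie algebras. Dotsenko and Mozgovoy [DM] prove a uniform finiteness theorem for "thin" Lie algebras. It requires finite multiplicities in the adjoint module, so it does not apply to $L$ when $\dim A=\infty$.

### What is new

The proofs of (b) known to me bound the action of root vectors on $w$ and then rewrite monomials inductively. Two observations make this unnecessary.

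1. **One triple suffices.** Kostant's principal triple $(e,h,f)$ [Ko] is fixed by $\Gamma$. Repeated brackets with $f$ produce the whole nonpositive part of $L$ from the positive part, which kills $w$. So only one relation, for $f$, is needed. The type of $\mathfrak g$ and the characters of $\Gamma$ never enter.

2. **Treat the coefficients of this relation as scalars.** They generate a finitely generated subalgebra $B\subseteq\mathbf A$. We show that $L\otimes B$ acts on all of $W$ through a quotient that is a finite $B$-module. Part (a) follows from the degree zero piece of this statement, and (b) from the negative pieces.

Lemma 1 below is a weak form of Garland's identity [G], and we prove it directly. The plan of killing the generator by an ideal of iterated brackets, and bounding the length of monomials by height, comes from the local, untwisted argument of [FL, §1.3].

Besides standard highest weight theory, we use only the Poincaré–Birkhoff–Witt (PBW) theorem and the Hilbert–Noether theorem. The latter says that $R$ is a finitely generated $k$-algebra and $A$ is a finite $R$-module [B, Ch. V, §1, no. 9, Th. 2]. It follows that $L$, an $R$-module summand of $\mathfrak g\otimes A$, is a finite $R$-module. Its bracket is $R$-bilinear.

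Section 2 is the complete proof. Section 3, which is not needed for the Theorem, gives short proofs of two further results of [FMS].

## 2. Proof of the Theorem

Let $h=\sum c_ih_i$ be the unique element of $\mathfrak h$ with $\alpha_i(h)=2$ for all $i$. By uniqueness $\Gamma$ fixes $h$, so $c_{\gamma i}=c_i$. Thus
$$e=\sum_i c_ie_i,\qquad h,\qquad f=\sum_i f_i$$
form an $\mathfrak{sl}_2$-triple in $\mathfrak g^\Gamma$.

Let $\mathfrak g_j$ be the $2j$-eigenspace of $\operatorname{ad}h$, and put $L_j=(\mathfrak g_j\otimes A)^\Gamma$. This is the grading by height. So $\mathfrak g_0=\mathfrak h$ and $L=\bigoplus_{|j|\le d}L_j$, where $d$ is the height of the highest root.

We have $[f,\mathfrak g_1]=\mathfrak g_0$ because $[f,e_i]=-h_i$. For $j\le0$ we have $[f,\mathfrak g_j]=\mathfrak g_{j-1}$, as in any finite-dimensional $\mathfrak{sl}_2$-module. Tensoring with $A$ and taking $\Gamma$-invariants both preserve surjections, so
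$$[f,L_j]=L_{j-1}\qquad(j\le1).\tag{1}$$

Put $n=\lambda(h)$, a nonnegative integer. The eigenvalues of $h$ on $W$ are at most $n$. They are symmetric about $0$, since $W$ is a sum of finite-dimensional $\mathfrak{sl}_2$-modules, so they lie in $[-n,n]$. Therefore
$$L_{>0}\,w=0,\qquad (L_{<0})^{n+1}w=0,\tag{2}$$
where the power is taken in $U(L)$. By PBW,
$$W=\sum_{m=0}^{n}(L_{<0})^m\,w\,\mathbf A.\tag{3}$$

For $a\in R$, write $f(a)=f\otimes a$ and $h(a)=h\otimes a$.

**Lemma 1.** *For every $a\in R$ there are $b_1,\dots,b_n\in\mathbf A$ with*
$$f(a^{n+1})w+\sum_{m=1}^n f(a^m)w\,b_m=0 .$$

*Proof.* For $y,z\in R$ we have $[f(y),f(z)]=0$, $[e,f(y)]=h(y)$ and $[h(y),f(z)]=-2f(yz)$. Since $ew=0$, it follows that for $y_1,\dots,y_r\in R$,
$$e\,f(y_1)\cdots f(y_r)w=\sum_i\Big(\prod_{l\ne i}f(y_l)\Big)w\cdot h(y_i)\;-\;2\sum_{i<j}f(y_iy_j)\Big(\prod_{l\ne i,j}f(y_l)\Big)w .$$
So in each term $e$ either *deletes* a factor and multiplies on the right by an element of $\mathbf A$, or *merges* two factors and multiplies by $-2$.

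By (2), $e^nf(a)^{n+1}w=0$. Expand the left side by applying this rule $n$ times. Each resulting term has one factor left. A term involving a deletion lies in $f(a^m)w\mathbf A$ for some $1\le m\le n$. There are $\prod_{r=2}^{n+1}\binom r2>0$ terms involving only merges, and each equals $(-2)^nf(a^{n+1})w$. Divide by their total coefficient. ∎

Let $B\subseteq\mathbf A$ be a unital subalgebra. Then $L\otimes B$ is a Lie algebra over the commutative ring $R\otimes B$. It acts on $W$ by $(x\otimes b)v=(xv)b$.

**Lemma 2.** *If $p\in R\otimes B$ and $(pf)w=0$, then $p^{d+1}(L\otimes B)$ annihilates $W$.*

*Proof.* The annihilator of $w$ in $L\otimes B$ is closed under brackets. It contains $pf$ and $L_{>0}\otimes B$. By (1) it therefore contains
$$\big(\operatorname{ad}(pf)\big)^m(L_1\otimes B)=p^m(L_{1-m}\otimes B)\qquad(1\le m\le d+1).$$
Each $L_j\otimes B$ is stable under multiplication by $p$, so the annihilator contains $p^{d+1}(L\otimes B)$. This is an ideal, so the vectors it kills form a submodule. That submodule contains $w$, and hence equals $W$. ∎

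*Proof of the Theorem.* Let $a_1,\dots,a_s$ generate $R$. Apply Lemma 1 to each $a_i$, and let $B\subseteq\mathbf A$ be the subalgebra generated by the finitely many coefficients that occur. We obtain monic polynomials $P_i\in B[t]$ of degree $n+1$ such that $p_i=P_i(a_i)\in R\otimes B$ satisfies $(p_if)w=0$. By Lemma 2, $L\otimes B$ acts on $W$ through the graded quotient
$$\overline L=(L\otimes B)\Big/\sum_i p_i^{d+1}(L\otimes B).$$

Choose a finite set $Y$ of homogeneous generators of the $R$-module $L$. Each $P_i^{d+1}$ is monic of degree $N=(n+1)(d+1)$. By division with remainder, $\overline L$ is spanned over $B$ by the finite set
$$X=\{a_1^{m_1}\cdots a_s^{m_s}y:\ y\in Y,\ 0\le m_i<N\}.$$
Thus *every element of $L_j$ acts on $W$ as a $B$-linear combination of elements of $X\cap L_j$.*

Take $j=0$ and apply these operators to $w$. The image of $L_0$ in $\mathbf A$ then lies in the $B$-span of the image of $X\cap L_0$. So $\mathbf A$ is generated by $B$ and this finite set, which proves (a).

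Take $j<0$ and use (3). Then $W$ is generated over $\mathbf A$ by the finitely many vectors $x_1\cdots x_mw$ with $0\le m\le n$ and $x_i\in X\cap L_{<0}$. This proves (b). ∎

## 3. Two complements

### Local Weyl modules

Let $\xi_1,\dots,\xi_q\in\operatorname{maxSpec}A$ have trivial stabilizers and lie in distinct $\Gamma$-orbits. Let $\mu_1,\dots,\mu_q$ be dominant integral weights of $\mathfrak g$. Put $\lambda=\sum_i\mu_i|_{\mathfrak h^\Gamma}$, and define a functional on $\mathfrak h\otimes A$ by
$$\chi(y\otimes a)=\sum_i\mu_i(y)\,a(\xi_i).$$
The local Weyl module $W^\Gamma_{\rm loc}(\chi)$ is the quotient of $W^\Gamma(\lambda)$ by the relations $zw=\chi(z)w$ for $z\in L_0$. It is finite-dimensional by (b). Write $W_{\rm loc}(\chi)$ for the same construction with the trivial group and the weight $\sum_i\mu_i$.

**Proposition 3** (cf. [FMS, Propositions 7.4 and 7.6]). *The restriction of $W_{\rm loc}(\chi)$ to $L$ is isomorphic to $W^\Gamma_{\rm loc}(\chi)$.*

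*Proof.* The module $W^\Gamma_{\rm loc}(\chi)$ is presented by a generator $v$ and the relations
$$L_{>0}v=0,\qquad zv=\chi(z)v\ \ (z\in L_0),\qquad (L_{<0})^{n+1}v=0.\tag{4}$$
Indeed, these relations hold by (2). Conversely, they force all weights to be $\le\lambda$ and $U(\mathfrak g^\Gamma)v$ to be finite-dimensional. Note that $n=\chi(h)$ and $N=(n+1)(d+1)$ are the same for $\Gamma$ and for the trivial group.

Suppose $a\in R$ vanishes at every $\xi_i$. Then $h(a^m)v=0$ for $m\ge1$. The deletion terms in the proof of Lemma 1 vanish, so $f(a^{n+1})v=0$. The proof of Lemma 2, with $B=k$, shows that $a^NL$ kills $W^\Gamma_{\rm loc}(\chi)$. Likewise, $\mathfrak g\otimes a^NA$ kills $W_{\rm loc}(\chi)$ whenever $a\in A$ vanishes at every $\xi_i$.

Let $J\subseteq A$ be the ideal generated by the $a^N$ with $a\in R$ vanishing at every $\xi_i$. Invariants separate orbits, so the zero set of $J$ is $\bigcup_i\Gamma\xi_i$. By the Chinese remainder theorem,
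$$A/J=\prod_{\gamma\in\Gamma}\gamma D,$$
where $D$ is the factor supported on $\{\xi_1,\dots,\xi_q\}$.

Averaging over $\Gamma$ shows that $L$ acts on $W^\Gamma_{\rm loc}(\chi)$ through $(\mathfrak g\otimes A/J)^\Gamma\cong\mathfrak g\otimes D$. Also $\mathfrak g\otimes A$ acts on $W_{\rm loc}(\chi)$ through $\mathfrak g\otimes D$: use the generators of $J$ and a lift to $A$ of the idempotent $1-1_D$. As $\mathfrak g\otimes D$-modules, the two have the same presentation (4). ∎

### The highest weight algebra

Assume that no two adjacent nodes lie in the same $\Gamma$-orbit. This excludes only a nontrivial action in type $A_{2\ell}$. Let $j$ run over representatives of the orbits in $I$. Write $\Gamma_j$ for the stabilizer of $j$, and put $C_j=A^{\Gamma_j}$. For $a\in C_j$ set
$$E_j(a)=\sum_{\gamma\in\Gamma/\Gamma_j}e_{\gamma j}\otimes\gamma a,$$
and define $F_j(a)$ and $H_j(a)$ in the same way. These elements span a copy of $\mathfrak{sl}_2\otimes C_j$, and $L_0=\bigoplus_jH_j(C_j)$.

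Put $r_j=\lambda(H_j(1))$ and $T=\bigotimes_jC_j^{\otimes r_j}$. Let $\operatorname{sym}_j(a)\in T$ be the sum, over the $r_j$ positions of the $j$th block, of the tensor with $a$ in that position and $1$ elsewhere.

**Proposition 4.** *The assignment $H_j(a)\mapsto\operatorname{sym}_j(a)$ defines an algebra isomorphism*
$$\mathbf A^\lambda_\Gamma\cong\bigotimes_j\big(C_j^{\otimes r_j}\big)^{S_{r_j}}.$$

This is [FMS, Theorem 8.5] for reduced $A$ and free abelian actions. For trivial $\Gamma$ see [CFK] and [MNS]. Those proofs of the identification are replaced here by an explicit inverse, built from products of the kind behind Seligman's symmetric identities (see [MNS]).

*Proof.* Let $V_j$ be the $j$th fundamental $\mathfrak g$-module. The $L$-module $M=\bigotimes_j(V_j\otimes A)^{\otimes r_j}$ is a sum of finite-dimensional $\mathfrak g^\Gamma$-modules with weights $\le\lambda$. Its $\lambda$-weight space is $\bigotimes_jA^{\otimes r_j}$, on which $H_j(a)$ acts as multiplication by $\operatorname{sym}_j(a)$. So the $L$-map $W\to M$ with $w\mapsto1$ gives an algebra homomorphism
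$$\tau:\mathbf A\to T,\qquad H_j(a)\mapsto\operatorname{sym}_j(a),$$
whose image consists of tensors symmetric in each block.

Fix $j$, drop it from $E,F,H,r$, and write $F=F(1)$. By (3), the $\lambda$-weight space of $W$ is $w\mathbf A\cong\mathbf A$. We can therefore define a linear map $\sigma_j:C_j^{\otimes r}\to\mathbf A$ by
$$w\,\sigma_j(a_1\otimes\cdots\otimes a_r)=(r!)^{-2}E(a_1)\cdots E(a_r)F^rw .$$
Define $\sigma:T\to\mathbf A$ by $\sigma(\bigotimes_jt_j)=\prod_j\sigma_j(t_j)$.

In $M$, the operator $F^r$ applied to $1$ lowers each factor of the $j$th block once, with coefficient $r!$. Then $E(a_1)\cdots E(a_r)$ raises them again, distributing the $a_i$ among the factors in all $r!$ ways. So $\tau\sigma$ is the symmetrization map, and $\tau$ maps onto the symmetric tensors.

For injectivity, apply $E(a)$ to $F^{r+1}w=0$. This gives $F^rH(a)w=rF(a)F^{r-1}w$, where the right side is $0$ if $r=0$. Hence
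$$H(a)F^rw=F^rH(a)w-2rF(a)F^{r-1}w=-(F^rw)\cdot H(a).$$
Let $u=E(a_1)\cdots E(a_r)$. The left and right actions of $H(a)$ agree on $w\mathbf A$, so
$$(uF^rw)\cdot H(a)=H(a)uF^rw=[H(a),u]F^rw-(uF^rw)\cdot H(a).$$
Since $[H(a),E(a_i)]=2E(aa_i)$, this yields
$$\sigma(t)\,H_j(a)=\sigma\big(t\operatorname{sym}_j(a)\big)\qquad(t\in T).$$
Finally $\sigma(1)=1$, because $E(1)^rF^rw=(r!)^2w$. The $H_j(a)$ generate $\mathbf A$, so $\sigma\tau=\mathrm{id}$. ∎

## References

- [BCM] I. Bagci, L. Calixto, T. Macedo, *Weyl modules and Weyl functors for Lie superalgebras*, arXiv:1611.06349.
- [B] N. Bourbaki, *Commutative Algebra*, Chapters 1–7, Springer, 1989.
- [CFK] V. Chari, G. Fourier, T. Khandai, *A categorical approach to Weyl modules*, Transform. Groups 15 (2010), 517–549; arXiv:0906.2014.
- [CFS] V. Chari, G. Fourier, P. Senesi, *Weyl modules for the twisted loop algebras*, J. Algebra 319 (2008), 5016–5038.
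- [CIK] V. Chari, B. Ion, D. Kus, *Weyl modules for the hyperspecial current algebra*, arXiv:1403.5285.
- [CP] V. Chari, A. Pressley, *Weyl modules for classical and quantum affine algebras*, Represent. Theory 5 (2001), 191–223.
- [DM] V. Dotsenko, S. Mozgovoy, *Global Weyl modules for thin Lie algebras are finite-dimensional*, Ann. Represent. Theory 3 (2026), 141–163; arXiv:2411.17550.
- [FL] B. Feigin, S. Loktev, *Multi-dimensional Weyl modules and symmetric functions*, Comm. Math. Phys. 251 (2004), 427–445; arXiv:math/0212001.
- [FMS] G. Fourier, N. Manning, A. Savage, *Global Weyl modules for equivariant map algebras*, Int. Math. Res. Not. IMRN (2015); arXiv:1303.4437.
- [FMSe] G. Fourier, N. Manning, P. Senesi, *Global Weyl modules for the twisted loop algebra*, arXiv:1110.2752.
- [G] H. Garland, *The arithmetic theory of loop algebras*, J. Algebra 53 (1978), 480–551.
- [Ka] V. Kac, *Infinite-dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.
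- [Ko] B. Kostant, *The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group*, Amer. J. Math. 81 (1959), 973–1032.
- [LN] Lakshmi S K, S. Nayak, *Weyl modules for equivariant map Lie superalgebras*, arXiv:2511.01631.
- [MNS] N. Manning, E. Neher, H. Salmasian, *Integrable representations of root-graded Lie algebras*, arXiv:1509.06784.
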